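\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\DG}{\mathcal{D}_{\mathsf{G}}}
\newcommand{\nG}{\nabla^\gamma_{\mathsf{G}}}
\newcommand{\tnG}{\widetilde{\nabla}^\gamma_{\mathsf{G}}}
\newcommand{\TT}{\tfrac12\{\Theta,\Theta\}}
\DeclareMathOperator{\Div}{div}

\begin{document}

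\title[The master equation for alternating boundary conditions]{On the Master
Equation of the Poisson Sigma Model with Alternating Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cattaneo, Moshayedi and Wernli: the
twisted state of the globalized Poisson Sigma Model with alternating boundary
conditions is annihilated by an operator with corner terms, and this operator
squares to zero. We collect the Fedosov $1$-form and all boundary fields into
one coupling and carry out one Stokes computation, for arbitrary couplings. The
master equation is then the chain rule. Flatness at the corners follows on
dividing by the state of a disk with two corners.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Every Poisson manifold $\mathscr{P}$ has a relational symplectic groupoid
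\cite{CC}, whose structure relations come from the Poisson Sigma Model on
disks. Along the boundary of such a disk, intervals carrying boundary fields
alternate with intervals on which the field $\eta$ vanishes. To quantize the
relations, one needs a perturbative state for these boundary conditions, defined
over all of $\mathscr{P}$.

Cattaneo, Moshayedi and Wernli \cite{CMW} constructed this state in the BV-BFV
formalism of \cite{CMR}. They twist the action by the Fedosov $1$-form $\gamma$
of \cite{CFT} and add corner terms to the boundary operator. Their proof of the
master equation starts from the theory without corners \cite{CMW0}. It sorts the
new collapsing graphs by their vertices, and it needs a vanishing lemma and a
cancellation at one type of corner. Flatness takes a further Stokes argument, on
the configuration spaces of the other type of corner, with four kinds of faces.

The goal of this paper is to replace these steps by two observations. First,
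$\gamma$ and the boundary fields enter the Feynman rules only through a single
coupling $a$, and Stokes' theorem can be applied before any equation is imposed
on $a$. The twist and the first type of corner then need no argument of their
own. Second, the square of the operator is multiplication by a function. This
function annihilates a state, and states are invertible.

Several ingredients have precedents. The use of Stokes' theorem is Kontsevich's
\cite{K}. A version with residual fields and the divergence term is due to
Cattaneo and Felder \cite{CF}. It is a known principle that the anomaly of a
coupling along a line is its Maurer--Cartan curvature, and that one should work
with the universal coupling \cite{GO,PW}; for Fedosov's equation see \cite{GLL}.
The corner integrals are those of the two-brane bimodule of \cite{CFFR}, whose
relations are obtained there from Stokes' theorem. Recently, Moshayedi \cite{M}
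took the graph calculus of \cite{CMW} as input and treated short loops at
one-loop order.

We use no theorem of \cite{CMW,CMW0,CMR,CFFR}. Besides standard formal geometry,
we need only the Axelrod--Singer compactification and Kontsevich's vanishing
lemma.

\subsection{Main results}
Let $\psi^\gamma$ be the twisted full state of a worldsheet with alternating
boundary conditions, of any genus. Let $\nG$ be the twisted quantum Grothendieck
BFV operator, and let $\mathscr{C}_1$ be the set of endpoints of the intervals in
$\X$-representation.

\begin{thm*}[\ref{thm:mdQME}]
For a unimodular theory,
\[
\nG\psi^\gamma=\sum_{C\in\mathscr{C}_1}T(C)\,\psi^\gamma ,
\]
where $T(C)$ depends only on the values of the fields at $C$. Hence the operator
$\tnG:=\nG-\sum_C T(C)$ satisfies $\tnG\psi^\gamma=0$.
\end{thm*}

\begin{thm*}[\ref{thm:flat}]
We have $(\tnG)^2=0$.
\end{thm*}

These are Theorems 6.6, 7.3 and 7.4 of \cite{CMW}. Unimodularity is a hypothesis
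of the master equation of \cite{CMW0}, on which \cite{CMW} builds. It is recalled
in \cite[\S3.3]{CMW} but not repeated in the later statements. We compute the
exact defect when it is dropped, and Example \ref{ex} shows that the equation can
then fail. Flatness needs no such hypothesis.

\subsection{Summary}
\begin{itemize}
\item In Section \ref{sec:review} we write the state and the operator of
\cite{CMW} in terms of couplings.
\item In Section \ref{sec:stokes} we carry out the Stokes computation.
\item In Section \ref{sec:main} we deduce both theorems.
\end{itemize}
Two appendices concern the input data.
\begin{itemize}
\item In Appendix \ref{app:prop} we construct the configuration spaces and a
propagator.
\item In Appendix \ref{app:omega} we treat the optional central $2$-form
$\omega$.
\end{itemize}

\section{Review of the globalized Poisson Sigma Model}\label{sec:review}

All statements are local on the Poisson manifold $(\mathscr{P},\Pi)$, so we work
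in a chart. Let $y^i$ be the fiber coordinates on $T_x\mathscr{P}$ and $\theta_i$
the dual coordinates, of degree $1$. Signs follow the Koszul rule for the total
degree. An integral over an $r$-dimensional space is an operator of degree $-r$
acting from the left. For an even function $f(y,\theta)$ put
\[
\tfrac12\{f,f\}:=\de_{\theta_i}f\;\de_{y^i}f,\qquad
\Div f:=\de_{\theta_i}\de_{y^i}f .
\]

\subsection{Alternating boundary conditions}
Let $\Sigma$ be a compact oriented surface. On its boundary, the intervals of
$\de_0\Sigma$, where $\eta=0$, alternate with polarized intervals. The latter
form $\de_1\Sigma$ ($\X$-representation) and $\de_2\Sigma$
($\E$-representation), with sets of endpoints $\mathscr{C}_1$ and
$\mathscr{C}_2$. Whole circles of one type are also allowed. The fluctuations see
only two boundary conditions, on
\[
\sN:=\de_0\Sigma\cup\de_2\Sigma\qquad\text{and}\qquad\sD:=\de_1\Sigma .
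\]
As in \cite[Appendix C]{CMW}, the boundary has right angles at $\mathscr{C}_1$
and is smooth at $\mathscr{C}_2$.

Let $\sC_{n,k}$ be the compactified configuration space of $n$ bulk and $k$
boundary points, oriented as $(\de\Sigma)^k\times\Sigma^n$. On each face of
codimension one, a cluster collapses to a point in the bulk, on the boundary, or
in $\mathscr{C}_1$. A cluster is given by its \textsf{shape}, \textsf{position}
and \textsf{size}. A shape is a configuration in the plane $\mathbb{C}$, the
half-plane $\mathbb{H}$ or the quadrant $\mathbb{Q}$, modulo the dilations and
translations preserving that model. We orient the compactified spaces of shapes
$\tC_{n,k}$ so that the decomposition (shape, position, size) preserves
orientation.

The residual fields $\mathsf{x}^i$ and $\mathsf{e}_i$ have degrees $0$ and $1$.
They are the general linear combinations of closed forms representing
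$H^\bullet(\Sigma,\sD)$ and $H^\bullet(\Sigma,\sN)$. We write $\Delta$ for the BV
Laplacian in their coefficients.

\begin{defn}[Propagator]\label{def:prop}
A \textsf{propagator} is a $1$-form $\zeta(u,v)$, smooth off the diagonal of
$\Sigma\times\Sigma$, which extends smoothly to the spaces $\sC_{n,k}$ and has
the following properties.
\begin{enumerate}
\item[(P1)] The pullbacks of $\zeta(u,v)$ and $\mathsf{e}(u)$ to $u\in\sN$
vanish, and so do those of $\zeta(u,v)$ and $\mathsf{x}(v)$ to $v\in\sD$.
\item[(P2)] $\Delta\big(\mathsf{e}_i(u)\,\mathsf{x}^j(v)\big)
=-\delta_i^j\,\dd\zeta(u,v)$.
\item[(P3)] When $u$ and $v$ collapse in the bulk, $\zeta$ becomes
$\frac1{2\pi}\dd\arg(u-v)$, in a local frame, plus a $1$-form in the position.
When they collapse on $\sN$, on $\sD$ or at a corner, it becomes respectively
\[
\frac{1}{2\pi}\dd\arg\frac{u-v}{\bar u-v},\qquad
\frac{1}{2\pi}\dd\arg\frac{u-v}{u-\bar v},\qquad
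\frac{1}{2\pi}\dd\arg\frac{(u-v)(\bar u\pm v)}{(\bar u\mp v)(u+v)} .
\]
The upper signs apply if $\sN$ is the real side of the quadrant.
\end{enumerate}
\end{defn}

Propagators exist by Appendix \ref{app:prop}; we fix any one. By (P2),
$\dd\zeta$ is smooth on $\Sigma\times\Sigma$. Let $\chi\in\Omega^2(\Sigma)$ be
its restriction to the diagonal.

\subsection{Feynman rules}
A \textsf{coupling} is a pair $(\Theta,a)$. Here $\Theta$ is an even power series
in $(y,\theta)$, and $a$ is an odd differential form on $\de\Sigma$ with values
in power series in $y$ along $\sN$ and in $\theta$ along $\sD$. The form $a$ is
smooth on $\sN$ and on $\sD$, except that at $\mathscr{C}_2$ it need only be
piecewise smooth with continuous $0$-form part. Coefficients lie in a graded
commutative algebra, completed with respect to a weight for which $\Theta$ and
$a$ are positive.

Place vertices $f_1,\dots,f_r$ at points $u_1,\dots,u_r$, and give each its own
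copy $(y_s,\theta_s)$ of the variables. The sum over all graphs without short
loops on these vertices is
\[
\langle f_1\cdots f_r\rangle:=
\exp\Big(\sum_{s\neq t}\zeta(u_s,u_t)\,\de_{\theta_s}\!\cdot\de_{y_t}\Big)
f_1\cdots f_r\,\Big|_{y_s=\mathsf{x}(u_s),\ \theta_s=\mathsf{e}(u_s)} .
\]

\begin{defn}[State, boundary term and corner term]
For a coupling $(\Theta,a)$ we set
\begin{align*}
\psi&:=\sum_{n,k\ge0}\frac1{n!\,k!}\int_{\sC_{n,k}}\langle a^k\Theta^n\rangle,\\
m(a)&:=\sum_{2n+k\ge2}\frac1{n!\,k!}\int_{\tC_{n,k}(\mathbb{H})}
\langle a^k\Theta^n\rangle,\\
T(C)&:=-\sum_{n+k\ge1}\frac1{n!\,k!}\int_{\tC_{n,k}(\mathbb{Q})}
\langle a^k\Theta^n\rangle,\qquad T:=\sum_{C\in\mathscr{C}_1}T(C).
\end{align*}
In $m$ and $T(C)$ we use the limiting propagators of (P3) and evaluate $a$ at the
point of collapse. In place of the residual fields we substitute
$(y_s,\theta_s)=(y,0)$ on $\sN$, $(0,\theta)$ on $\sD$, and $(0,0)$ at $C$.
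\end{defn}

Each edge uses up a $\theta$, so every coefficient of these series is a finite
sum of convergent integrals. Note that $\psi$ is $1$ plus terms of positive
weight, hence invertible.

\subsection{The twisted state}
Put $\kappa:=-\I\hbar$. A formal exponential map $\varphi$ gives the flat
Grothendieck connection $D_{\mathsf{G}}=\dd_x+R^j\de_{y^j}$ and the horizontal
Poisson tensor $\Pi_x=\mathsf{T}\varphi_x^*\Pi$. The bulk vertex is
\[
\Theta:=\tfrac\kappa2\,\Pi_x^{ij}\theta_i\theta_j+\theta_jR^j+\omega_0,
\]
where $\omega_0$ is a $2$-form on $\mathscr{P}$ with values in power series in
$y$.

Suppose a graph in $m(a)$ on $\sN$ has $n_\Pi,n_R,n_\omega$ bulk vertices of the
three kinds. It has $2n_\Pi+n_R$ edges, and this must equal the dimension
$2n+k-2$. So $n_R+2n_\omega+k=2$, and
\begin{equation}\label{eq:mN}
m(a)=F+\mathcal{U}(\omega_0)+A(a)+a\star a\qquad\text{on }\sN .
\end{equation}
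The four terms are Kontsevich's graph sums. They are the star product
$f\star g=fg+\frac\kappa2\Pi_x^{ij}\de_if\de_jg+\dotsb$, the connection
$\DG=\dd_x+A=D_{\mathsf{G}}+O(\kappa)$, its Weyl curvature $F$, and an invertible
operator $\mathcal{U}=\mathrm{id}+O(\kappa)$.

The twist of \cite[\S5.5]{CMW} consists of a $\DG$-closed, $\star$-central
$2$-form $\omega$ and a $1$-form $\gamma$ with
$F+\omega+\DG\gamma+\gamma\star\gamma=0$. The graphs collapsing with the bulk
$2$-form must sum to $\omega$, so we take $\omega_0=\mathcal{U}^{-1}(\omega)$;
in \cite{CMW} both forms are written $\omega$. Then
\begin{equation}\label{eq:MC}
\dd_x\Theta+\TT=0,\qquad \dd_x\gamma+m(\gamma)=0 .
\end{equation}
The second equation is the definition of $\gamma$. For $\omega=0$ the first says
that $D_{\mathsf{G}}$ is flat and that $\Pi_x$ is horizontal and Poisson. For
general $\omega$ it is Lemma \ref{lem:omega}.

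The composite fields are independent forms on the polarized boundary. We collect
them in two series of total degree $1$,
\[
\X:=\sum_{|J|\ge1}[\X^J]\,\theta_J\ \text{ on }\de_1\Sigma,\qquad
\E:=\sum_{|J|\ge1}[\E_J]\,y^J\ \text{ on }\de_2\Sigma .
\]
As in \cite{CMW}, the pullback of $\E$ to $\mathscr{C}_2$ vanishes. We extend
$\E$ by zero to $\sN$. We give weight $1$ to $\kappa$, to $\dd x^i$ and to each
composite field.

\begin{defn}[Twisted full state]
The \textsf{twisted full state} $\psi^\gamma$ is the state of the coupling
$(\Theta,a)$ with
\[
a:=\gamma+\E\ \text{ on }\sN,\qquad a:=\X\ \text{ on }\sD .
\]
\end{defn}

These are the Feynman rules of \cite{CMW} in the following normalization. We omit
the constant torsion factor and measure $\eta$ in units of $\kappa$, so that
$\Delta=-\I\hbar\Delta_{\mathcal{V}_\Sigma}$. The remaining powers of $\hbar$
and the factorials are absorbed in the composite fields, $\gamma$, $\omega$ and
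$T(C)$. Our orientations fix the signs.

\subsection{The BFV boundary operator}
Let $w$ be the term independent of $(y,\theta)$ in $m(\X)$ on $\sD$, and in
$m(\gamma+\E)-m(\gamma)$ on $\sN$. Put $W:=\int_{\de\Sigma}w$. Define an odd
vector field $Q$ on the space of composite fields by
\[
Q\X:=-\dd\X-m(\X)+w,\qquad
Q\E:=-\dd\E-\big(m(\gamma+\E)-m(\gamma)\big)+w .
\]
It preserves the condition at $\mathscr{C}_2$.

\begin{defn}[Twisted quantum Grothendieck BFV operator]
With $\delta:=\dd_x+Q$ we set
\[
\nG:=\delta+\Delta+W,\qquad \tnG:=\nG-T .
\]
\end{defn}

Here $Q+W$ is the operator
$\frac{\I}{\hbar}\widetilde{\boldsymbol{\Omega}}^{\mathcal{P},\gamma}_{\de\Sigma}$
of \cite{CMW}, which is of first order in the composite fields. Indeed, the terms
with $\dd$ form $\Omega_0$. The coefficient of $\theta_J$ or $y^J$ in $m$ is the
sum of the collapsing graphs with leaves $J$, and it multiplies the derivative in
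$[\X^J]$ or $[\E_J]$. The graphs without leaves give $W$. Finally, by
\eqref{eq:mN},
\[
m(\gamma+\E)-m(\gamma)=\E\star\E+A(\E)+[\gamma,\E]_\star ,
\]
which are the three terms of the twisted operator in \cite[\S5.5]{CMW}.

We let these operators act on all formal series of polynomial functionals of the
boundary and residual fields, with coefficients in forms on $\mathscr{P}$. The
identities below thus hold in particular on the extended state space of
\cite[\S7.1]{CMW}.

\section{Boundary contributions for arbitrary couplings}\label{sec:stokes}

Let $\tau$ be an odd parameter, and define the derivative $\psi'$ by
\[
\psi(\Theta+\tau f,\,a+\tau b)=\psi+\tau\,\psi'[f,b].
\]
Thus $\psi'[f,b]$ is the sum of all graphs with one extra vertex
$\int_\Sigma f-\int_{\de\Sigma}b$. Here $f$ may be a form on $\Sigma$. Define
$m'[f,b]$ in the same way. Every odd derivation $\xi$ of the coefficients obeys
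the chain rule
\[
\xi\psi=\psi'[\xi\Theta,\xi a],\qquad \xi\, m(a)=m'[\xi\Theta,\xi a].
\]

If $c$ is independent of $(y,\theta)$, no edge meets it, and therefore
\begin{equation}\label{eq:const}
\psi'[0,c]=-\Big(\int_{\de\Sigma}c\Big)\psi,\qquad m'[0,c]=0 .
\end{equation}
For the second equation, forget the point carrying $c$. The integrand is then
pulled back from a space of smaller dimension. The only exception is
$(n,k)=(0,2)$, where the two orders of the points cancel.

We need one result on integrals.

\begin{lem}[Kontsevich {\cite[Lemma 6.6]{K}}]\label{lem:K}
For $n\ge3$, every product of $2n-3$ forms $\dd\arg(u_s-u_t)$ has integral zero
over the space of shapes of $n$ points in $\mathbb{C}$.
\end{lem}

\begin{prop}\label{prop:stokes}
Every coupling $(\Theta,a)$ satisfies
\begin{align}
(\Delta-T)\psi&=\psi'\big[\TT-\chi\Div\Theta,\ \dd a+m(a)\big],\label{eq:S1}\\
0&=m'\big[\TT,\ m(a)\big].\label{eq:S2}
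\end{align}
\end{prop}

\begin{proof}
We may assume that $a$ is smooth at $\mathscr{C}_2$. Indeed, its $0$-form part is
continuous, so under mollification both $a$ and $\dd a$ converge boundedly almost
everywhere, and \eqref{eq:S1} passes to the limit.

Apply Stokes' theorem to $\langle a^k\Theta^n\rangle$ on $\sC_{n,k}$, multiply by
$(-1)^k/(n!\,k!)$, and sum. The sign $(-1)^k$ is the one with which an odd
operator passes through the integral.

\emph{The differential.} The residual fields are closed. So $\dd$ acts either on
$a$, which gives $\psi'[0,\dd a]$, or on a propagator, which inserts
\[
\sum_{s\ne t}\dd\zeta(u_s,u_t)\,\de_{\theta_s}\!\cdot\de_{y_t}.
\]
By (P2), $-\Delta$ inserts the same sum with the terms $s=t$ included. Such a
term vanishes at a boundary vertex, which depends on only one of $y$ and
$\theta$. It turns a bulk vertex into $\chi\Div\Theta$. The total is
\begin{equation}\label{eq:lhs}
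\psi'[-\chi\Div\Theta,\ \dd a]-\Delta\psi .
\end{equation}

\emph{The faces.} List the vertices of the collapsing cluster last. This costs no
sign, because the boundary coordinates and the odd vertices $a$ are permuted
together. The size decreases in the outward direction, so $(-1)^k$ times the
boundary orientation is that of (remaining points, shape, position). Summing over
the choice of the cluster splits $1/(n!\,k!)$ into the corresponding factors for
the cluster and for the remaining points.

On the face, the residual fields and the edges between the cluster and the rest
depend on the cluster only through its position $p$. By the Leibniz rule, the
cluster therefore acts as a single vertex at $p$. This vertex is obtained by
applying the internal edges, setting all $(y_s,\theta_s)$ equal, and integrating
over the shapes.
\begin{itemize}
\item Let $p$ be in the bulk. Clusters of three or more points give zero, by (P3)
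and Lemma \ref{lem:K}. For two points, $\zeta(u,v)=\zeta(v,u)$ on the face, so
only one edge can occur. The circle of shapes is oriented clockwise, and the
vertex is $-\TT$.
\item Let $p$ be on the boundary. By (P1) we may set $\theta=0$ if $p\in\sN$, and
$y=0$ if $p\in\sD$. The vertex is $m(a)$.
\item Let $p=C\in\mathscr{C}_1$. By (P1) we may set both variables to zero. The
vertex is the factor $-T(C)$.
\end{itemize}
The faces thus contribute $-\psi'[\TT,m(a)]-T\psi$. Equating this with
\eqref{eq:lhs} gives \eqref{eq:S1}.

The same computation on $\tC_{n,k}(\mathbb{H})$ gives \eqref{eq:S2}. There the
integrand is closed and there are no corners. The faces are those of the first
two kinds, divided by the group of translations and dilations. This group has
dimension two, so the signs are unchanged.
\end{proof}

Equation \eqref{eq:S2} is the formality identity of \cite{K}, written for both
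boundary conditions at once.

\section{The modified differential Quantum Master Equation and flatness}
\label{sec:main}

From now on $(\Theta,a)$ is the coupling of $\psi^\gamma$. By \eqref{eq:MC} and
the definition of $Q$, on all three kinds of boundary we have
\begin{equation}\label{eq:delta}
\delta\Theta=-\TT,\qquad \delta a=-\dd a-m(a)+w .
\end{equation}

\subsection{The modified differential Quantum Master Equation}
The theory is \textsf{unimodular} if the contraction of the bulk vertex with
itself vanishes, that is, if $\Div\Theta=0$.

\begin{thm}\label{thm:mdQME}
The corner term $T(C)$ depends only on the values of the fields at $C$, and
\[
\nG\psi^\gamma=\sum_{C\in\mathscr{C}_1}T(C)\,\psi^\gamma
-\psi'[\chi\Div\Theta,0].
\]
In particular, $\tnG\psi^\gamma=0$ if the theory is unimodular. The same holds
for every Poisson structure if there are no residual fields.
\end{thm}

\begin{proof}
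The first claim holds by the definition of $T(C)$, since $a$ equals $\gamma$ on
one side of $C$ and $\X$ on the other. By the chain rule, \eqref{eq:delta},
\eqref{eq:S1} and \eqref{eq:const},
\begin{align*}
\delta\psi^\gamma&=-\psi'\big[\TT,\ \dd a+m(a)\big]+\psi'[0,w]\\
&=-(\Delta-T)\psi^\gamma-\psi'[\chi\Div\Theta,0]-W\psi^\gamma .
\end{align*}
This is the stated formula. Without residual fields, $\chi=0$ by (P2).
\end{proof}

\begin{rem}
The term $T(C)$ has total degree $1$, and $[\X^J]$ has degree $1-|J|$. As a
function of the ordinary fields $\X^i(C)$, it is therefore a $1$-form on
$\mathscr{P}$, as stated in \cite[Theorem 6.6]{CMW}. Each composite factor
$[\X^J](C)$ raises the form degree by $|J|-1$, as in the example of
\cite[\S7.2]{CMW}.
\end{rem}

\begin{ex}\label{ex}
The last term in Theorem \ref{thm:mdQME} does not vanish in general. Take a disk
with $\de_1\Sigma=\varnothing$, and let $\mathscr{P}=\mathbb{R}$, $\Pi=0$,
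$\gamma=\omega=0$ and $\varphi_x(y)=x+y+y^2$. Then $R=-(1+2y)^{-1}\dd x$, the
field $\mathsf{x}$ is a constant $z$, and $\int_\Sigma\chi=\pm1$. At $\E=0$ we
get $\nG\psi^\gamma=\pm2(1+2z)^{-2}\dd x\neq0$, although $\mathscr{C}_1$ is
empty.
\end{ex}

\subsection{Flatness}

\begin{thm}\label{thm:flat}
For every Poisson structure and every worldsheet, $(\tnG)^2=0$.
\end{thm}

\begin{proof}
Apply the chain rule to the odd derivation $\delta+\dd$. By \eqref{eq:delta},
\eqref{eq:S2} and \eqref{eq:const},
\[
(\delta+\dd)\,m(a)=-m'\big[\TT,m(a)\big]+m'[0,w]=0 .
\]
Hence $\delta^2a=(\delta+\dd)^2a=(\delta+\dd)w$. The left side is $\delta^2\X$ or
$\delta^2\E$, so it has no constant term in $(y,\theta)$. The right side is
constant in $(y,\theta)$. Both sides therefore vanish. Since $\delta^2$ is a
derivation, we obtain
\begin{equation}\label{eq:dW}
\delta^2=0,\qquad
\delta W=\int_{\de\Sigma}\dd w=\sum_I\big(w(C_I^+)-w(C_I^-)\big).
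\end{equation}
Here $I$ runs over the intervals of $\de_1\Sigma$, oriented from $C_I^-$ to
$C_I^+$. The intervals of $\de_2\Sigma$ do not contribute, because $w$ vanishes
together with $\E$ at their ends.

The function $W-T$ is odd and does not involve the residual fields, and $\Delta$
anticommutes with $\delta$. So $(\tnG)^2$ is multiplication by
\[
\delta(W-T)=\sum_I\beta_I,\qquad
\beta_I:=w(C_I^+)-w(C_I^-)-\delta T(C_I^+)-\delta T(C_I^-).
\]
The function $\beta_I$ is given by one formula in $\X|_I$, whatever surface
contains $I$. We may therefore compute it on the disk whose boundary consists of
$I$ and one interval of $\de_0\Sigma$. This disk has no residual fields, so its
state satisfies $\tnG\psi^\gamma=0$ by Theorem \ref{thm:mdQME}. Then
\[
\beta_I\,\psi^\gamma=(\tnG)^2\psi^\gamma=0 .
\]
Since $\psi^\gamma$ is invertible, $\beta_I=0$.
\end{proof}

\begin{rem}
The proof in \cite{CMW} starts from the flatness of $\nG$ itself, which we do not
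use. By \eqref{eq:dW}, that statement holds up to the endpoint terms
$w(C_I^\pm)$, and the corner operator cancels exactly these.
\end{rem}

\appendix

\section{Configuration spaces and the propagator}\label{app:prop}

We use the doubling trick of \cite{CMR}; see also \cite{M} for a punctured torus.
Glue four copies of $\Sigma$ along $\sN$ and $\sD$ to a closed oriented surface
$\widehat\Sigma$. The reflections $\nu$ in $\sN$ and $\sigma$ in $\sD$ generate a
group $G\cong\mathbb{Z}_2^2$. Fix a $G$-invariant metric.

\subsection{Configuration spaces}
For a finite set $S$, Axelrod and Singer \cite{AS} compactify the space of
injections $S\to\widehat\Sigma$ to a manifold with corners
$\sC_S(\widehat\Sigma)$. Its strata correspond to nested families of clusters,
with one normal coordinate, the size, for each cluster. Diffeomorphisms,
relabelings and the maps forgetting points extend smoothly.

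Replace each point of a configuration in $\Sigma$ by its orbit. This gives a
configuration in $\widehat\Sigma$ labeled by a $G$-set $S$, which depends only on
which boundary points lie on $\sN$ and which on $\sD$. The closures of these
configurations in the spaces $\sC_S(\widehat\Sigma)$ form $\sC_{n,k}$. Each
closure is a union of components of the fixed set of $G$. It is thus a compact
manifold with corners, with one normal coordinate for each orbit of clusters. A
point of collapse has as its stabilizer the trivial group, a reflection group, or
$G$. This gives the three kinds of faces.

\subsection{The propagator}
Following \cite{BC}, extend the Levi-Civita angular form of the circle bundle
$\de\sC_{\{1,2\}}(\widehat\Sigma)$ to a collar and cut it off. Its differential
is a smooth form on $\widehat\Sigma\times\widehat\Sigma$ representing, up to
sign, the class of the diagonal. After subtracting a smooth $1$-form, we get a
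form $\widehat\zeta$ whose differential is the harmonic representative. By
averaging, we may assume that $\widehat\zeta$ is odd under $\nu\times\nu$ and
$\sigma\times\sigma$. Put
\[
\zeta(u,v):=\widehat\zeta(u,v)-\widehat\zeta(\nu u,v)
+\widehat\zeta(\sigma u,v)-\widehat\zeta(\nu\sigma u,v).
\]
This form is smooth on $\sC_{n,k}$. Build $\mathsf{e}$ from the harmonic forms
that are $\nu$-odd and $\sigma$-even, and $\mathsf{x}$ from those that are
$\nu$-even and $\sigma$-odd. They represent $H^\bullet(\Sigma,\sN)$ and
$H^\bullet(\Sigma,\sD)$.

The form $\zeta$ is odd under $\nu$ in $u$ and under $\sigma$ in $v$, which gives
(P1). The K\"unneth formula for the diagonal gives (P2). When $u$ and $v$
collapse, each singular summand becomes $\frac1{2\pi}\dd\arg$ plus a form in the
position, and each other summand becomes a form in the position. On the boundary,
the forms in the position add up to zero by (P1). At a corner there are none.
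This gives (P3).

\section{The central $2$-form}\label{app:omega}

The correspondence between central forms and Casimir forms is due to \cite{CFT}.
The part we need follows from \eqref{eq:S2}.

\begin{lem}\label{lem:omega}
If $\omega=\mathcal{U}(\omega_0)$ is $\DG$-closed and $\star$-central, then
$K:=\dd_x\Theta+\TT$ vanishes.
\end{lem}

\begin{proof}
We have $K=K_0+\theta_jK^j$, with $K_0=D_{\mathsf{G}}\omega_0$ and
$K^j=\kappa\Pi_x^{ij}\de_i\omega_0$. Let $a(y)$ be odd and independent of $x$.
The chain rule, \eqref{eq:S2} and \eqref{eq:mN} give
\[
m'[K,0]=\dd_xm(a)-m'[0,m(a)]=\DG\,m(a)+[a,m(a)]_\star .
\]
The form $\omega$ enters the right side only through
$\DG\omega+[a,\omega]_\star=0$. So the right side has the same value as for
$\omega=0$, where $K=0$. Hence $m'[K,0]=0$.

By the count leading to \eqref{eq:mN}, the part of $m'[K,0]$ linear in $a$ is
$-K^j\de_ja$ plus terms linear in $K^j$ with further powers of $\kappa$. Thus
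$K^j=0$, order by order. What remains is $\mathcal{U}(K_0)$, so $K_0=0$.
\end{proof}

\end{document}
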